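# The energy spectrum of the Liouville equation on $\mathbb Z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which energies $\sum e^u$ occur for solutions of $-\Delta u=e^u$ on $\mathbb Z^2$. The finite ones form a closed half-line $[M_*,\infty)$, where $M_*$ is the root of an explicit scalar equation and $18<M_*<6\pi$. The solution of least energy is unique up to translation. This answers both problems of Ge, Hua and Jiang, and disproves the assertion of Chen and Hua that every energy above $4\pi$ occurs. We also show that there are exactly two solutions at each energy just above $M_*$, and infinitely many at each energy above $2M_*$.

## 1. Introduction

Let $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. Throughout, a *solution* is a function satisfying
$$-\Delta u=e^u\ \text{ on }\mathbb Z^2,\qquad M:=\sum_x e^{u(x)}<\infty ,$$
and $M$ is its *energy*.

### Previous results

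On $\mathbb R^2$, Ding's lemma gives $\int e^u\ge 8\pi$. Chen and Li [CL] proved that the finite-energy solution is unique up to translation and scaling.

On $\mathbb Z^2$, Ge, Hua and Jiang [GHJ] proved $M\ge4$. (Their normalization differs from ours by adding $\log 4$ to $u$, and the energies agree.) They asked for the sharp constant in this bound (Problem 1), and whether any finite-energy solution exists (Problem 2).

Chen and Hua [CH, Theorem 1.2] state that every $M>4\pi$ occurs, and their work is cited as the solution of Problem 2 in [HLZ]. Theorem 1 below shows that this statement is false. They treat $-\Delta u=e^{\kappa u}$ with $\kappa$ small. In the proof of their Theorem 1.1, the first smallness hypothesis of their Proposition 3.1 is verified with a factor $1/\kappa$ that the proposition does not contain. Smallness of $\kappa$ cannot help, because $u\mapsto\kappa u+\log\kappa$ removes $\kappa$. So that argument does not establish existence at any energy. We borrow from [CH] the idea of subtracting a multiple of the fundamental solution, but use none of its results.

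### New results

Let $g$ be one quarter of the potential kernel of simple random walk, so that $\Delta g=\delta_0$ and $g(0)=0$. Put
$$N=\{\pm e_1,\pm e_2\},\qquad D=\mathbb Z^2\setminus(N\cup\{0\}),\qquad t=g-\tfrac14+\tfrac14\delta_0 .$$
Let $G$ be the Dirichlet Green function of $-\Delta$ on $D$, extended by zero. Define
$$T(\lambda,M)=\sum_{n\ge1}\frac{\lambda^n}{(n-1)!}\sum_{\mathcal T}\ \sum_{x_1,\dots,x_n\in D}\ \prod_{i=1}^n e^{-Mt(x_i)}\prod_{ij\in\mathcal T}G(x_i,x_j)\ \in[0,\infty],\tag{1}$$
where $\mathcal T$ runs over the trees on $\{1,\dots,n\}$. Finally, set
$$\lambda(m)=me^{-m/4},\qquad P_M(m)=m+4\lambda(m)+T(\lambda(m),M).$$

A function is *symmetric* if it is invariant under the eight lattice isometries fixing $0$. We write $\bar f$ for the average of $f$ over these isometries.

**Theorem 1.** The equation $\min_{m\ge8}P_M(m)=M$ has a unique root $M_*$, and
$$18<M_*<6\pi=18.849\ldots$$
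A solution of energy $M$ exists if and only if $M\ge M_*$. Up to translation there is exactly one solution of energy $M_*$, and it is symmetric.

**Theorem 2.** Counted up to translation, the number of solutions of energy $M$ is

- (a) at least two if $M_*<M<8\pi$;
- (b) exactly two if $M_*<M<M_*+\varepsilon_0$, for some $\varepsilon_0>0$;
- (c) infinite if $M>2M_*$.

Thus Ding's bound $8\pi$ fails on the lattice. It survives in the following form.

**Theorem 3.**

- (a) Every solution satisfies $M\ge 8\pi-\pi\max e^u$.
- (b) For small $\varepsilon>0$ there are solutions $u_\varepsilon$ whose energies tend to $8\pi$ as $\varepsilon\to0$, with $\varepsilon^{-2}e^{u_\varepsilon(x)}-(1+\varepsilon^2|x|^2/8)^{-2}\to0$ uniformly in $x$.

The main idea is that averaging over the symmetries makes any solution a supersolution on $D$ with *known* boundary values. This gives the inequality $P_M(e^{u(0)})\le M$, and equality produces solutions. Theorem 3(a) helps force low-energy solutions into the range $m>8$, where $P_M$ is strictly convex. All our numerical computations can be checked with a calculator.

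## 2. Potential theory

Write $\mathcal E(f)=\sum(\nabla f)^2$, the sum being over unoriented edges. We use standard facts from [S, LL], and the explicit estimate of Kozma and Schreiber [KS], whose constant we round up:
$$\Big|4g(x)-\frac2\pi\log|x|-\frac{2\gamma+\log 8}{\pi}\Big|\le\frac{0.07}{|x|^2}\qquad(x\neq0).\tag{2}$$
Here $\gamma$ is Euler's constant.

The Green function of $\mathbb Z^2\setminus\{0\}$ is $G_0(x,y)=g(x)+g(y)-g(x-y)$. It is nonnegative, so $g$ is subadditive, and
$$0\le G(x,y)\le G_0(x,y)\le 2\min(g(x),g(y)).\tag{3}$$
Recurrence gives the following two facts.

- **(G1)** If $w$ is bounded below, $w\ge0$ on $N$, and $-\Delta w\ge f\ge0$ on $D$, then $w\ge Gf$ on $D$. In particular, a bounded function that is harmonic on $D$ and zero on $N$ vanishes on $D$.
- **(G2)** If $f\ge0$ is summable, then $-\Delta Gf=f$ on $D$ and $\sum_{N}\Delta Gf=\sum_Df$.

The function $t$ is nonnegative, vanishes outside $D$, and satisfies $\Delta t=\frac14\mathbf 1_N$. Hence its increments along the edges crossing any level $s>0$ sum to $1$. Applying Cauchy–Schwarz on each edge gives, for Lipschitz $\Phi$,
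$$\mathcal E(\Phi(t))\le\int_0^\infty\Phi'(s)^2\,ds.\tag{4}$$
In particular, the finitely supported cutoff $\eta_R=(1-t/R)_+$ has $\mathcal E(\eta_R)\le1/R$.

**Lemma 4.** Let $u$ be a solution and $\rho=e^u$. Then $M>4\pi$, the function $G_0\rho$ is bounded, and
$$u=u(0)-Mg+G_0\rho.\tag{5}$$
Moreover $|u(x)-u(y)|\le Mg(x-y)$.

*Proof.* The function $H=u+Mg-G_0\rho$ is harmonic, and $H\le\log M+Mg$. Apply the gradient estimate for positive harmonic functions [LL, §6.3] to $C\log R-H$ on a ball of radius $R$. At any fixed edge it gives $|\nabla H|=O(R^{-1}\log R)$. So $H$ is constant, which is (5). The last assertion follows from (3), (5) and translation.

Since $\rho\ge\rho(0)e^{-Mg}$ and $\rho$ is summable, $M>4\pi$. By (3) and dominated convergence, $G_0\rho=o(g)$ at infinity. Thus $\rho=e^{-(M+o(1))g}$, and so $G_0\rho\le2\sum g\rho<\infty$. ∎

## 3. Reduction to one variable

Given $\lambda,M>0$, put $h=e^{-Mt}$, $v_0=0$ and $v_{j+1}=G(\lambda he^{v_j})$. This is the classical monotone iteration for the Gelfand problem. The $v_j$ increase to a symmetric, possibly infinite, limit
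$$v=v_{\lambda,M}=G(\lambda he^v).$$
Expanding the exponentials writes $\sum_D\lambda he^{v_j}$ as the sum over rooted labelled trees of height at most $j$, with weights $\lambda^n/n!$. Hence
$$T(\lambda,M)=\sum_D\lambda he^{v}.$$
If $T$ is finite, the second paragraph of the proof of Lemma 4 shows that $M>4\pi$ and that $v$ is bounded. By (G1) and induction, for $w$ bounded below,
$$w\ge0\text{ on }N,\quad -\Delta w\ge\lambda he^w\text{ on }D\quad\Longrightarrow\quad w\ge v\text{ on }D.\tag{6}$$

By (1), $T$ is a countable sum of terms $c\lambda^ne^{-Ms}$ with $c,s\ge0$. So it is lower semicontinuous, nonincreasing in $M$, nondecreasing and convex in $\lambda$, and convex in $(\log\lambda,M)$.

The function $\lambda(m)$ is decreasing and strictly convex on $[8,\infty)$. Therefore, if $m_0\ge8$ and $P_M(m_0)<\infty$, then $P_M$ is finite, continuous and strictly convex on $[m_0,\infty)$.

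**Lemma 5.** If $T(\lambda,M)<\infty$ and $0<\lambda'<\lambda$, then $T$ is finite and continuous near $(\lambda',M)$.

*Proof.* Choose $M_1\in(4\pi,M)$. By (3), $G(e^{-M_1t})$ is bounded. For small $\lambda_1$ the iterates at $(\lambda_1,M_1)$ therefore stay below $1$, so $T(\lambda_1,M_1)<\infty$. By convexity in $(\log\lambda,M)$, $T$ is finite at some $(\lambda'',M'')$ with $\lambda''>\lambda'$ and $M''<M$. By monotonicity it is finite near $(\lambda',M)$, and convexity gives continuity there. ∎

When $P_M(m)<\infty$, put $\lambda=\lambda(m)$ and
$$U_{M,m}=\log\lambda-Mt+v_{\lambda,M}+\tfrac m4\delta_0 .$$

**Proposition 6.**

- (a) If $u$ is a solution of energy $M$ and $m=e^{u(0)}$, then $P_M(m)\le M$. Equality forces $u=U_{M,m}$.
- (b) If $P_M(m)=M$, then $U_{M,m}$ is a symmetric solution of energy $M$.

*Proof.* (a) The equation at $0$ says that $\bar u=\log m-m/4=\log\lambda$ on $N$. So $w=\bar u-\log\lambda+Mt$ vanishes on $N$, and it is bounded by Lemma 4. On $D$, Jensen's inequality gives
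$$-\Delta w=\overline{e^u}\ge e^{\bar u}=\lambda he^w .$$
By (6), $w\ge v$ on $D$. Hence
$$M\ge\sum e^{\bar u}=m+4\lambda+\sum_D\lambda he^w\ge P_M(m).$$
Equality forces $u=\bar u$, and $w=v$ on $D$.

(b) Let $U=U_{M,m}$. The equation holds on $D$ by construction. At the origin, $-\Delta U=m=e^U$. On $N$, symmetry and (G2) give
$$-\Delta U=\tfrac14(M-T-m)=\lambda=e^U.$$
The energy is $P_M(m)=M$. ∎

## 4. Proof of Theorem 3(a)

We use the sharp inequality of Del Pino and Dolbeault [DD]: for $F\in L^4(\mathbb R^2)$ with $\nabla F\in L^2$,
$$\pi\int F^6\le\int|\nabla F|^2\int F^4.\tag{7}$$
Its connection with the mass $8\pi$ is known from the Keller–Segel equation [BCC].

Let $m=\max e^u$, $W=e^{u/2}$ and $S=\sum W^3$. Test the equation with the finitely supported functions $(W-\delta)_+$ and $(W^2-\delta)_+$, and let $\delta\downarrow0$. Monotone convergence gives
$$2\sum\nabla\log W\,\nabla W=S,\qquad 2\sum\nabla\log W\,\nabla (W^2)=\sum W^4\le\sqrt m\,S.\tag{8}$$
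Since $(a^2-b^2)\log(a/b)\ge2(a-b)^2$, the second relation gives $\mathcal E(W)\le\sqrt m\,S/4$.

Let $\widetilde W$ be the bilinear interpolation of $W$. Thus $\widetilde W(z)=\mathbb E_zW$ for a product probability measure on the corners of the unit square containing $z$. For $f\ge0$ we have $\int\mathbb E_zf\,dz=\sum f$. We estimate the three integrals in (7) for $F=\widetilde W^{1/2}$.

First, Jensen's inequality gives $\int F^4\le M$.

Second, along an edge with end values $a$ and $b$,
$$\int_0^1\frac{(b-a)^2}{a+s(b-a)}\,ds=(b-a)\log\frac ba .$$
The function $(p,q)\mapsto p^2/q$ is convex. Interpolating between opposite edges of each square and using (8), we get
$$\int|\nabla F|^2=\frac14\int\frac{|\nabla\widetilde W|^2}{\widetilde W}\le\frac14\sum\nabla\log W\,\nabla W=\frac S8 .$$

Third, Taylor's formula gives $\mathbb E_zW^3-(\mathbb E_zW)^3\le3\sqrt m\operatorname{Var}_zW$. Under a product measure, the variance is at most the sum of the expected one-coordinate variances. Since $\int_0^1s(1-s)\,ds=\frac16$, this gives $\int\operatorname{Var}_zW\,dz\le\mathcal E(W)/6$. Hence
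$$\int F^6\ge S-\tfrac12\sqrt m\,\mathcal E(W)\ge S(1-m/8).$$

Now (7) yields $\pi(1-m/8)\le M/8$. ∎

## 5. Estimates at $M=6\pi$

**Lemma 7.**

- (a) $P_{6\pi}(15)<6\pi$.
- (b) If $T(\lambda,6\pi)<\infty$, then $\lambda<0.71$ and $T(\lambda,6\pi)\ge9.25\lambda-1.54$.

*Proof.* Let $h=e^{-6\pi t}$ and $r=|x|$. By (2), on $D$,
$$\Big|\log\frac{hr^3}{c_0}\Big|\le\frac1{3r^2},\qquad c_0=2^{-9/2}e^{3\pi/2-3\gamma}=0.87073\ldots\tag{9}$$
In particular, $0.85r^{-3}\le h\le r^{-3}$ for $r\ge4$.

The classical identity $\sum_{x\ne0}r^{-2s}=4\zeta(s)L(s,\chi_4)$ gives $\sum r^{-3}=9.03362\ldots$ and $\sum r^{-4}=6.02681\ldots$. Removing the points with $r<4$, we get
$$1.6552<\sum_{r\ge4}r^{-3}<1.6554,\qquad\sum_{r\ge4}r^{-4}<0.2177.\tag{10}$$

The points of $D$ with $r<4$ form the seven orbits in the table. The values of $4g$ are those of McCrea and Whipple [S, §15]. The column $k$ is $h$ rounded down, and $\phi=1-h^{1/3}$. The last two columns use $\lambda_0=\lambda(15)=0.35276\ldots$ and
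$$V=0.65-0.6/r\ \text{ on }D,\qquad V=0\ \text{ off }D .$$

| $x$ | points | $4g$ | $k$ | $\phi\ge$ | $-\Delta V\ge$ | $\lambda_0he^V\le$ |
|---|---|---|---|---|---|---|
| (1,1) | 4 | $4/\pi$ | .2759 | .348 | .1390 | .1221 |
| (2,0) | 4 | $4-8/\pi$ | .1179 | .509 | .1860 | .0591 |
| (2,1) | 8 | $8/\pi-1$ | .0761 | .576 | .0528 | .0394 |
| (2,2) | 4 | $16/(3\pi)$ | .0373 | .665 | .0209 | .0205 |
| (3,0) | 4 | $17-48/\pi$ | .0334 | .677 | .0294 | .0186 |
| (3,1) | 8 | $92/(3\pi)-8$ | .0276 | .697 | .0213 | .0155 |
| (3,2) | 8 | $1+8/(3\pi)$ | .0183 | .736 | .0118 | .0105 |

**(a)** We claim that $-\Delta V\ge\lambda_0he^V$ on $D$. The table covers $r<4$. For $r\ge4$, write $x=r(\cos\theta,\sin\theta)$. The generating function of the Legendre polynomials $L_n$ gives
$$\Delta r^{-1}=2\sum_{n\ge1}r^{-2n-1}\big(L_{2n}(\cos\theta)+L_{2n}(\sin\theta)\big).$$
The bracket equals $\frac12$ for $n=1$, is at least $-\frac{13}{16}$ for $n=2$, and is always at least $-2$. Hence
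$$r^3\Delta r^{-1}\ge1-\frac{13}{8r^2}-\frac4{r^2(r^2-1)}\ge1-\frac1{2r}.$$
Also $\lambda_0c_0e^{0.65}<0.59$, so (9) gives $\lambda_0he^V\le0.59\,r^{-3}e^{-1/(2r)}$.

It remains to see that $0.6(1-s)\ge0.59e^{-s}$ on $[0,\frac18]$. This holds at both endpoints, and hence throughout by convexity. The claim follows.

By (6), the table and (10),
$$T(\lambda_0,6\pi)\le\sum_D\lambda_0he^V\le1.4044+0.59\cdot1.6554<2.39 .$$
Thus $P_{6\pi}(15)<15+1.42+2.39<6\pi$.

**(b)** Extend $k$ by $k=0.85r^{-3}$ for $r\ge4$, so that $k\le h$ on $D$. With all sums taken over $D$, put
$$Z=\sum k,\qquad d=Gk,\qquad Q=\sum kd .$$
For $r\ge4$ we have $\phi\ge1-1/r$. The table and (10) give
$$4.24<Z<4.25,\qquad\sum k\phi\ge1.426+0.85(1.6552-0.2177)>2.64 .$$

For $f$ finitely supported in $D$, Cauchy–Schwarz for the Dirichlet form gives $(\sum kf)^2\le Q\,\mathcal E(f)$. Take $f=\phi\eta_R$ and let $R\to\infty$. Since $\phi=1-e^{-2\pi t}$, (4) gives $\limsup\mathcal E(f)\le\pi$. Therefore
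$$\frac QZ\ge\frac{2.64^2}{4.25\,\pi}>q:=0.52 .$$

The next step adapts the entropy proof of Sidorenko's inequality for trees. The Markov kernel $p(x,y)=G(x,y)k(y)/d(x)$ has stationary probability measure $\nu=kd/Q$. By Jensen's inequality,
$$v\ge G(\lambda ke^v)\ge\lambda d\,e^{pv},\qquad \nu(\log d)\ge-\log\nu(1/d)=\log(Q/Z).$$
Put $s=\nu(v)$. Averaging the first inequality against $\nu$ and using Jensen's inequality again gives $s\ge q\lambda e^s$. Hence $\lambda\le1/(eq)<0.71$. Moreover $s\ge\tau$, where $\tau\in(0,1]$ solves $\tau e^{-\tau}=q\lambda$.

By symmetry of $G$,
$$\sum kv\ge\lambda\sum kde^v\ge\lambda Qe^s\ge Z\tau .$$
One more application of Jensen's inequality gives
$$T\ge\lambda\sum ke^v\ge\lambda Ze^\tau\ge4.24\,\tau/q .$$
Finally, $\tau e^{-\tau}$ is concave on $[0,1]$. Its tangent at $0.35$ gives $q\lambda\le e^{-0.35}(0.65\tau+0.1225)$. Substituting, we obtain $T\ge9.25\lambda-1.54$. ∎

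## 6. Proof of Theorem 1

**The constant.** The set
$$\mathcal K=\{(M,m):m\ge8,\ P_M(m)\le M\}$$
is closed, contains $(6\pi,15)$, and lies in $\{8\le m\le M\}$. So it has a point $(M_*,m_*)$ with least first coordinate.

Suppose $P_{M_*}(m)<M_*$ for some $m\ge8$. We could then increase $m$ slightly and, by Lemma 5, decrease $M_*$ slightly while staying in $\mathcal K$. This contradicts minimality. Hence
$$\min_{m\ge8}P_{M_*}(m)=M_*.$$
The root is unique because $\min_{m\ge8}P_M(m)$ is nonincreasing in $M$. The minimizer $m_*$ is unique by strict convexity. Lemma 7(a) now gives $M_*<6\pi$.

The tangent at $m=14$ gives $\lambda(m)\ge e^{-7/2}(49-2.5m)$ for $m\ge8$. Since $0.4e^{7/2}<13.25$, it follows that $m+13.25\lambda(m)\ge19.6$. By Lemma 7(b),
$$M_*\ge P_{6\pi}(m_*)\ge m_*+13.25\lambda(m_*)-1.54>18 .$$
Lemma 7(b) also gives $m_*>8$, because $\lambda(8)>1$.

**Existence.** By Proposition 6(b), $U_*=U_{M_*,m_*}$ is a solution of energy $M_*$. If $M>M_*$, then $P_M(m_*)\le M_*<M$. The function $P_M$ is continuous on $[m_*,\infty)$ and tends to infinity. So $P_M(m_+)=M$ for some $m_+>m_*$, and $U_M^+=U_{M,m_+}$ is a solution of energy $M$. For later use, note that $P_M'(m_+)>0$ by convexity.

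**Lower bound and uniqueness.** Let $u$ be a solution with $M\le6\pi$. Translate it so that $m=e^{u(0)}=\max e^u$. Theorem 3(a) gives $m\ge2$. Proposition 6(a) gives
$$T(\lambda(m),6\pi)\le T(\lambda(m),M)<\infty,$$
so $\lambda(m)<0.71$. Since $\lambda>1$ on $[2,8]$, we conclude that $m>8$.

Thus $(M,m)\in\mathcal K$, and $M\ge M_*$. If $M=M_*$, then $m=m_*$ and equality holds in Proposition 6(a), so $u=U_*$. ∎

The same construction gives a corrected form of the source-term result in [CH, Theorem 1.1].

**Corollary 8.** If $\alpha\ge M_*$ and $0\le\beta<\alpha$, then there is $u$ with $-\Delta u=e^u+\beta\delta_0$ and $\sum e^u=\alpha-\beta$.

*Proof.* For $s\ge\max(m_*,\beta)$ put $\lambda=(s-\beta)e^{-s/4}$, so that $\lambda\le\lambda(m_*)$. The function $s+4\lambda+T(\lambda,\alpha)$ is continuous and tends to infinity. It starts at a value at most $\alpha$ if $\beta<m_*$, and at $\beta<\alpha$ otherwise. So it equals $\alpha$ at some $s>\beta$. The computation in Proposition 6(b) applies to $u=\log\lambda-\alpha t+v_{\lambda,\alpha}+\frac s4\delta_0$. ∎

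## 7. Proof of Theorem 2

For $M>4\pi$ and $w\in\ell^\infty(\mathbb Z^2)$, put
$$\rho_M[w]=\frac{Me^{w-Mg}}{\sum e^{w-Mg}},\qquad F_M(w)=G_0\rho_M[w].$$
By Lemma 4, the solutions of energy $M$ correspond bijectively to the fixed points of $F_M$, via $w=u-u(0)+Mg$ and $e^u=\rho_M[w]$.

The bound $G_0(x,y)\le2g(y)$ shows that $F$ is $C^1$ in $(M,w)$. It also shows that truncating the sum over $y$ approximates $F$ by maps with finite-dimensional range. The approximation is uniform for bounded $w$ and for $M$ in compact subsets of $(4\pi,\infty)$. So $F$ is compact.

**Lemma 9.** Suppose that $m>8$, that $P_M(m)=M$, and that the right derivative $P_M'(m)$ is nonnegative. Let $\rho=e^{U_{M,m}}$, and let $w$ be the corresponding fixed point.

- (i) The operator $Kf=G(\rho f)$ on $\ell^\infty(D)$ has spectral radius less than $1$.
- (ii) Every element of $\ker(I-F_M'(w))$ is symmetric. The kernel is trivial if $P_M'(m)>0$.

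*Proof.* Let $\psi=1+\lambda\partial_\lambda v\ge1$, with derivatives in $\lambda$ taken from the left. Differentiating power series with nonnegative coefficients gives
$$\psi=1+G(\rho\psi),\qquad mP_M'(m)=m-(\tfrac m4-1)B,\qquad B:=4\lambda+\sum_D\rho\psi.\tag{11}$$
Hence $B\le4m/(m-4)<8$.

By (3), $\psi\le1+2Bg$. So $\sum g\rho\psi<\infty$, and (3) now shows that $\psi$ is bounded. Then $K\psi=\psi-1\le(1-1/\|\psi\|_\infty)\psi$, which proves (i).

Let $\xi$ lie in the kernel and put $\varphi=\xi-M^{-1}\sum\rho\xi$. Then
$$\sum\rho\varphi=0,\qquad\xi=G_0(\rho\varphi),\qquad-\Delta\varphi=\rho\varphi .$$
The kernel is invariant under the symmetries, so we may treat $\bar\xi$ and $\xi-\bar\xi$ separately.

*Case $\bar\xi=0$.* Here $\varphi(0)=0$ and $\sum_N\varphi=0$. Put $f=\varphi/\psi$. We have $-\Delta\psi=\rho\psi$ on $D$, $\psi=1$ off $D$, and $\Delta\psi=B/4-\lambda$ on $N$. It follows that, for $x\ne0$,
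$$\sum_{y\sim x,\ y\ne0}\psi(x)\psi(y)\big(f(x)-f(y)\big)=(B/4-1)f(x)\mathbf 1_N(x).$$
Multiply by $f\eta_R^2$ and sum. On an edge $xy$ we have
$$\nabla f\,\nabla(f\eta_R^2)=(\nabla(f\eta_R))^2-f(x)f(y)(\nabla\eta_R)^2.$$
Letting $R\to\infty$ and using $\psi\ge1$, we get
$$\sum_{\text{edges not containing }0}(\nabla f)^2\le(B/4-1)\sum_Nf^2 .$$
Let $f_1,\dots,f_4$ be the values of $f$ on $N$ in cyclic order; they sum to zero. The eight boundary edges of $[-1,1]^2$ contribute at least $\frac12\sum(f_i-f_{i+1})^2\ge\sum f_i^2$ to the left side. Since $B<8$, $f$ vanishes on $N$, and then everywhere. So $\xi=0$.

*Case $\xi$ symmetric.* The equation at $0$ gives $\varphi=c:=(1-m/4)\varphi(0)$ on $N$. By (G1), the restriction of $\varphi-c\psi$ to $D$ is fixed by $K$, so it vanishes by (i). Then (11) gives
$$0=\sum\rho\varphi=\varphi(0)\,mP_M'(m).$$
If $P_M'(m)>0$, it follows that $\varphi=0$ and $\xi=0$. ∎

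In particular, for every $M>M_*$, the solution $U_M^+$ gives an isolated fixed point of Leray–Schauder index $\pm1$. This holds both in $\ell^\infty$ and in its symmetric subspace.

### Proof of (a)

Fix $M_1\in(M_*,8\pi)$. We claim that the symmetric fixed points with $5\pi\le M\le M_1$ form a bounded set. It suffices to show that every sequence of them has a bounded subsequence.

Let $u_n$ be the corresponding solutions, with maximum points $x_n$. By Theorem 3(a), $8-M_1/\pi\le e^{u_n(x_n)}\le M_1$. By Lemma 4, a subsequence of $u_n(x_n+\cdot)$ converges pointwise to a solution. Its energy exceeds $18$ by Theorem 1.

So for some $R$ and all large $n$, each of the balls $B_R(\pm x_n)$ carries energy greater than $18$. These balls intersect, since $36>8\pi$. Thus $B_{2R}(0)$ carries energy greater than $18$.

As $u_n$ is even, (5) gives
$$u_n(x)-u_n(0)=\sum_yb(x,y)e^{u_n(y)},\qquad b(x,y)=g(y)-\tfrac12\big(g(x-y)+g(x+y)\big).$$
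Subadditivity gives $b\le2g(y)-g(x)$. It also gives $b\le\frac12g(x)+C$, because one of $|x\pm y|$ is at least $|y|$. Using the first bound on $B_{2R}(0)$ and the second outside it, we get
$$u_n\le C'-\big(18-\tfrac12(8\pi-18)\big)g\le C'-14g .$$
Since $14>4\pi$, the norms $\|G_0e^{u_n}\|_\infty\le2\sum ge^{u_n}$ are bounded. This proves the claim.

There are no fixed points at $M=5\pi$. By homotopy invariance, $I-F_{M_1}$ has degree zero on a large ball of the symmetric subspace. So there is a symmetric solution other than $U_{M_1}^+$. The two are not translates of each other, because a function with two centres of symmetry is periodic, and so has infinite energy. ∎

### Proof of (b)

Let $u_n$ be solutions with maximum at $0$ and energies $M_n\downarrow M_*$. By Section 6, $m_n=e^{u_n(0)}>8$ for large $n$. We show that $P_{M_n}(m_n)=M_n$ for large $n$. By Proposition 6(a) and strict convexity, this leaves at most two solutions at each energy near $M_*$, and (a) supplies two.

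By Lemma 4, Fatou's lemma and Section 6, $u_n\to U_*$ pointwise. Since the energies converge, $\rho_n=e^{u_n}$ tends to $\rho_*=e^{U_*}$ in $\ell^1$. By (3), $G_0\rho_n\le C+g$ uniformly in $n$, so $\rho_n\le C'e^{-17g}$. Hence $\sum g|\rho_n-\rho_*|\to0$. The fixed points therefore satisfy $w_n\to w_*$ in $\ell^\infty$, and the operators $K_n=G(\rho_n\,\cdot)$ converge in norm to $K=G(\rho_*\,\cdot)$.

Lemma 9 applies at $(M_*,m_*)$. Put $\xi_n=w_n-\bar w_n$. Since $F_{M_n}(\bar w_n)$ is symmetric, the part of the fixed point equation with zero average reads
$$(I-F_{M_*}'(w_*))\xi_n=o(\|\xi_n\|).$$
By Lemma 9(ii) and the Fredholm alternative, this operator is invertible on $\{\bar\xi=0\}$. So $u_n$ is symmetric for large $n$.

Now put $\tilde v_n=u_n-\log\lambda(m_n)+M_nt$. This function is bounded and vanishes on $N$, so it equals $G\rho_n$ on $D$. By (6), $z_n=\tilde v_n-v_{\lambda(m_n),M_n}$ is nonnegative on $D$. Moreover
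$$z_n=G\big(\rho_n(1-e^{-z_n})\big)\le K_nz_n .$$
For large $n$, $K_n$ has spectral radius less than $1$, so $z_n=0$. Hence $u_n=U_{M_n,m_n}$ and $P_{M_n}(m_n)=M_n$. ∎

### Proof of (c)

Let $\mu=M/2>M_*$. We glue two distant copies of $U_\mu^+$. Put
$$H_n=\{x_1\le n\},\qquad\sigma(x)=(2n+1-x_1,x_2),\qquad p_n=\sigma(0),$$
$$\omega_n(x)=\mathbf 1_{H_n}(x)\,e^{-\mu(g(x-p_n)-g(p_n))},\qquad E_n(x,y)=\mathbf 1_{H_n}(x)\big(g(x-p_n)-g(x-\sigma y)\big).$$
On $H_n$ we have $|x-p_n|\ge|p_n|/2$. So, by (2), the $\omega_n$ are uniformly bounded and tend to $1$ pointwise, and $\sup_x|E_n(x,y)|\to0$ for each $y$. Subadditivity gives $|E_n(x,y)|\le g(y)$.

Define compact maps
$$F^{(n)}(w)=(G_0+E_n)\rho^{(n)}[w],\qquad\rho^{(n)}[w]=\frac{\mu\,\omega_ne^{w-\mu g}}{\sum\omega_ne^{w-\mu g}} .$$
By dominated convergence, $F^{(n)}\to F_\mu$ uniformly on bounded sets. The fixed point given by $U_\mu^+$ has nonzero index, so it is a limit of fixed points $w_n$ of $F^{(n)}$.

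Put $\rho=\rho^{(n)}[w_n]$ and $\tilde\rho=\rho+\rho\circ\sigma$. The fixed point equation says that $\log\tilde\rho+g*\tilde\rho$ is constant on $H_n$. By reflection it is constant on $\mathbb Z^2$. Hence $\log\tilde\rho$ is a solution of energy $M$.

For large $n$ we have $\tilde\rho(0)=\tilde\rho(p_n)>8$. The diameter of $\{e^u>8\}$ is finite for each solution and is invariant under translation. It is unbounded along our sequence, so there are infinitely many translation classes. ∎

## 8. Proof of Theorem 3(b)

Let $Y$ be the Banach space of even functions on $\mathbb R^2$ with $\|f\|=\|(1+|z|)^3f\|_{L^\infty}<\infty$. Let $[z]$ be the lattice point nearest to $z/\varepsilon$, which is defined almost everywhere. Put
$$A_0f(z)=\frac1{2\pi}\int\log\frac{|z-\zeta|}{|\zeta|}f(\zeta)\,d\zeta,\qquad A_\varepsilon f(z)=\int\big(g([z]-[\zeta])-g([\zeta])\big)f(\zeta)\,d\zeta .$$
By (2), there is a constant $c$ such that, for all $z\neq\zeta$,
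$$g([z]-[\zeta])=\frac1{2\pi}\log\frac{|z-\zeta|}\varepsilon+c+O\Big(\frac\varepsilon{|z-\zeta|}\Big).$$
Thus $|A_\varepsilon f-A_0f|\le C\varepsilon\|f\|$. Also, both $\nabla A_0f$ and $A_0f-\frac1{2\pi}(\int f)\log(1+|z|)$ are bounded by $C\|f\|$.

Let $\Psi_\varepsilon(f)=e^{-A_\varepsilon f}$. The function $f_0=(1+|z|^2/8)^{-2}$ has integral $8\pi$ and is fixed by $\Psi_0$. On a small ball about $f_0$ we have $\int f>7\pi$, so $\Psi_\varepsilon(f)\le C(1+|z|)^{-7/2}$.

The images are locally equicontinuous for $\varepsilon=0$, and constant on cells for $\varepsilon>0$. Hence each $\Psi_\varepsilon$ maps this ball compactly into $Y$. The same bounds show that $\Psi_0$ is $C^1$ and that $\Psi_\varepsilon\to\Psi_0$ uniformly on the ball.

An element of $\ker(I-\Psi_0'(f_0))$ has the form $f_0\varphi$. Here $\varphi$ is even, $\varphi(0)=0$, $\varphi=O(\log|z|)$ at infinity, and $-\Delta\varphi=f_0\varphi$ on $\mathbb R^2$. Its angular Fourier coefficients of order $j\ge0$ are multiples of the regular radial solution
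$$r^j\Big(j+\frac{8-r^2}{8+r^2}\Big).$$
The condition $\varphi(0)=0$ excludes $j=0$, evenness excludes $j=1$, and the growth bound excludes $j\ge2$. So $f_0$ has index $\pm1$, and $\Psi_\varepsilon$ has fixed points $f_\varepsilon\to f_0$ in $Y$.

Each $f_\varepsilon$ is constant on cells. The function $\rho(x)=\varepsilon^2f_\varepsilon(\varepsilon x)$ therefore satisfies
$$\log\rho(x)=2\log\varepsilon-\sum_y\big(g(x-y)-g(y)\big)\rho(y).$$
Thus $u_\varepsilon=\log\rho$ is a solution with the stated limit, and its energy is $\int f_\varepsilon\to8\pi$. ∎
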